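\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On $s^d$ fat points in $\PP^d$ near a grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Extending a result of Nagata in the plane, Evain proved that, apart from
three values of $(s,d)$, no hypersurface of degree at most $s\mu$ has
multiplicity $\mu$ at $s^d$ general points of $\PP^d$. We give a short
proof: we put the points on a grid, move them, and differentiate once.
The argument is the same for all $s$ and $d$, and the three exceptions
are the solutions of $(s-1)(d-1)\leq 2$.

\section{Introduction}

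How small can the degree of a hypersurface of $\PP^d$ be, if it has
multiplicity at least $\mu\geq 1$ at $r$ general points? We work over an
algebraically closed field $k$, and we write $l(d,\delta,\mu^r)$ for the
dimension of the space of forms of degree $\delta$ which satisfy these
conditions.

For $d=2$ and $r\geq 10$, Nagata \cite{Na} conjectured that the degree
must exceed $\sqrt r\,\mu$. He established this for square $r$, on the
way to his solution of Hilbert's fourteenth problem; see \cite{CM} for
another proof. Iarrobino \cite{Ia} proposed an analogue in $\PP^d$, with
the bound $\sqrt[d]{r}\,\mu$. The purpose of this note is to give a simple
proof of the following theorem, which settles the case of $d$-th powers,
critical degree included.

\begin{thm}[Evain \cite{Ev}]\label{thm:main}
Assume that $k$ has characteristic zero. Let $d\geq 2$, $s\geq 2$ and
$r=s^d$, with $(r,d)\notin\{(4,2),(9,2),(8,3)\}$. Then
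$l(d,\delta,\mu^r)=0$ for all $\mu\geq1$ and all $\delta\leq s\mu$.
\end{thm}

We know of two earlier proofs in arbitrary dimension. Evain collides the
fat points into one monomial scheme, and degenerates this scheme several
more times in the Hilbert scheme. He controls the resulting staircases by
an induction on $d$ with three separate initial cases. Paul
\cite[\S5.2]{Pa} sketches a second proof, which rests on his extension of
Dumnicki's method of partitioning the monomials.

Much has been proved recently for other values of $r$. Nagata's
conjecture is now a theorem of OpenAI \cite{O1}; see \cite{Te} for a
simplified proof and \cite{It,Ma} for arbitrary characteristic. In higher
dimension, the Seshadri constant of $r$ very general points is maximal
for large $r$ \cite{O2}, and $r>3^d$ suffices on $\PP^d$ \cite{It,LU}.
Maximality gives the vanishing for $\delta<\sqrt[d]r\,\mu$, but it does
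not decide the case of equality, as nine points in the plane show. In
theorem \ref{thm:main}, the whole difficulty lies in the case of equality.

Our method is the following. Let $f$ be a polynomial in one variable, of
degree $s$ and with simple roots, and put the points on the grid
$f(x_1)=\dots=f(x_d)=0$. The polynomials of degree at most $s\mu$ with
multiplicity $\mu$ on the grid are the $P(f(x_1),\dots,f(x_d))$, where $P$
is a form of degree $\mu$. We then give the points explicit velocities,
and we find that such a polynomial can follow them to first order only if
all the partial derivatives of $P$ are zero. There is no Hilbert scheme,
no induction on the dimension and no distinction of cases. The proof
uses only linear algebra and the chain rule, and it depends on none of
the papers cited.

The ingredients have precedents. The description of the polynomials with
given multiplicity on a grid (lemma \ref{lm:grid}) is well known: it is a
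form of the combinatorial Nullstellensatz with multiplicities of Ball and
Serra \cite{BS}. Differentiating a curve with respect to its moving
multiple points is the method of Xu \cite{Xu}. A first order displacement
of the points off a plane cubic is one of the steps in
\cite[Prop.~2.2]{O1} and \cite[Prop.~4.1]{Ma}. What we add is the
observation that, for a displacement off a grid, the first derivative
alone proves the theorem (lemma \ref{lm:key}).

The characteristic enters only in the last line of the proof, so that we
also get the next statement. Its first part is already in \cite{Ev}.

\begin{thm}\label{thm:charp}
Let $k$ have any characteristic, and let $d\geq2$, $s\geq 2$, $r=s^d$.
Then $l(d,\delta,\mu^r)=0$ for $\delta<s\mu$. The same holds for
$\delta=s\mu$ if $(r,d)\notin\{(4,2),(9,2),(8,3)\}$ and the
characteristic does not divide $\mu$.
\end{thm}

The same computation recovers the known postulation in the three excluded
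cases (proposition \ref{prop:exceptions}).

\section{Deformations of a grid}

This section introduces the moving points, and bounds $l(d,s\mu,\mu^r)$
by the dimension of a space of limit polynomials. From now on $d\geq2$,
$s\geq 2$, $\mu\geq 1$ and $r=s^d$. We work in the affine chart $k^d$,
where the forms of degree $s\mu$ become the space
$S\subset k[x_1,\dots,x_d]$ of polynomials of degree at most $s\mu$. A
polynomial $F$ has \emph{order at least $m$} at a point $p$ if $F(p+z)$
has no term of degree less than $m$ in $z=(z_1,\dots,z_d)$.

\subsubsection*{The moving points}

Fix a monic polynomial $f\in k[X]$ of degree $s$ with $s$ distinct roots.
Put
$$
y_i=f(x_i),\qquad
\Gamma=\{a\in k^d \ :\ f(a_1)=\dots=f(a_d)=0\}.
$$
The grid $\Gamma$ has $r$ points. We call a polynomial \emph{reduced} if
its degree in each variable $x_i$ is less than $s$. Let
$w=(w_1,\dots,w_d)$ be a $d$-tuple of reduced polynomials, to be chosen
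later. We move each $a\in\Gamma$ to $a+tu_a$, where $t$ is an
indeterminate and
$$
u_a=\left(\frac{w_1(a)}{f'(a_1)},\dots,\frac{w_d(a)}{f'(a_d)}\right).
$$

\subsubsection*{The space of limits}

\begin{defi}
Let $K(w)\subset S[t]$ be the $k[t]$-module of polynomials $\Phi(t,x)$
which, as polynomials in $x$, have order at least $\mu$ at $a+tu_a$ for
every $a\in\Gamma$. Let $L(w)=\{\Phi(0,x):\Phi\in K(w)\}\subset S$.
\end{defi}

The following is the usual semi-continuity argument.

\begin{prop}\label{prop:limit}
For every $w$, we have $l(d,s\mu,\mu^r)\leq\dim L(w)$.
\end{prop}

\begin{proof}
Write $l=l(d,s\mu,\mu^r)$. Having order at least $\mu$ at $r$ given points
is a system of linear equations on $S$, whose coefficients are polynomials
in the coordinates of the points. Its minors of size greater than
$\dim S-l$ vanish for general points, hence identically. Substituting the
points $a+tu_a$, we see that the module of solutions $K(w)$ has rank at
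least $l$. The quotient $S[t]/K(w)$ is torsion free, hence free over
$k[t]$. So a basis of $K(w)$ extends to a basis of $S[t]$, and it remains
linearly independent at $t=0$.
\end{proof}

\section{Elementary expansions}

We now describe the elements of $L(w)$, by expanding polynomials in powers
of the $y_i$. For $\alpha\in\NN^d$ we write
$y^\alpha=y_1^{\alpha_1}\cdots y_d^{\alpha_d}$ and
$|\alpha|=\alpha_1+\dots+\alpha_d$. By convention $\deg 0=-\infty$.

Consider the products $x^\beta y^\alpha$ with $\alpha\in\NN^d$ and
$0\leq\beta_i<s$. Such a product is $x^{\beta+s\alpha}$ plus terms of
lower degree, and $\beta+s\alpha$ takes each value in $\NN^d$ exactly
once. Hence, for every $\delta$, the products with
$|\beta|+s|\alpha|\leq\delta$ form a basis of the polynomials of degree at
most $\delta$. In other words, every polynomial $F$ has a unique expansion
$F=\sum_\alpha F_\alpha y^\alpha$ with reduced coefficients $F_\alpha$,
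and
\begin{equation}\label{eq:deg}
\deg F_\alpha\leq\deg F-s|\alpha|.
\end{equation}

\begin{lm}\label{lm:grid}
If $F$ has order at least $\mu$ at every point of $\Gamma$, then
$F_\alpha=0$ for $|\alpha|<\mu$.
\end{lm}

\begin{proof}
Suppose $F\neq0$, and choose $\gamma$ with $F_\gamma\neq 0$ and
$n=|\gamma|$ minimal. Since $F_\gamma$ has degree less than $s$ in each
variable and $\Gamma$ is a product of sets with $s$ elements, there is an
$a\in\Gamma$ with $F_\gamma(a)\neq0$. The substitution $x=a+z$ turns $y_i$
into $f'(a_i)z_i$ plus terms of higher degree. So the part of degree $n$
of $F(a+z)$ is
$$
\sum_{|\alpha|=n}F_\alpha(a)\prod_{i=1}^d\bigl(f'(a_i)z_i\bigr)^{\alpha_i}.
$$
It is not zero, because $f'(a_i)\neq0$ for all $i$. Therefore $n\geq\mu$.
\end{proof}

The key lemma comes from applying lemma \ref{lm:grid} twice, to a family
of polynomials at $t=0$ and to its first derivative.

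\begin{lm}\label{lm:key}
Let $F\in L(w)$. Then $F=P(y_1,\dots,y_d)$ for a form
$P\in k[Y_1,\dots,Y_d]$ of degree $\mu$, possibly zero. Moreover, write
the partial derivatives of $P$ as
$\partial_iP=\sum_{|\alpha|=\mu-1}c_{i\alpha}Y^\alpha$. Then, for every
$\alpha$ with $|\alpha|=\mu-1$,
$$
\deg\,(c_{1\alpha}w_1+\dots+c_{d\alpha}w_d)\leq s .
$$
\end{lm}

\begin{proof}
Choose $\Phi=F+tG+\cdots$ in $K(w)$, where $G\in S$ and the dots stand
for a multiple of $t^2$. Let $a\in\Gamma$. By definition of $K(w)$, the
polynomial
\begin{equation}\label{eq:taylor}
\Phi(t,x+tu_a)=F+t\left(G+\sum_{i=1}^d\frac{w_i(a)}{f'(a_i)}\,
\frac{\partial F}{\partial x_i}\right)+\cdots
\end{equation}
has order at least $\mu$ at $x=a$. Since $a$ does not depend on $t$, the
same is true of the coefficient of each power of $t$.

Consider first the constant coefficient $F$. We have $F_\alpha=0$ for
$|\alpha|<\mu$ by lemma \ref{lm:grid}. By (\ref{eq:deg}), $F_\alpha$ is
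constant for $|\alpha|=\mu$ and zero for $|\alpha|>\mu$. Thus $F=P(y)$
as stated.

By the chain rule, the coefficient of $t$ in (\ref{eq:taylor}) is now
$$
G+\sum_{i=1}^d \frac{w_i(a)f'(x_i)}{f'(a_i)}\,(\partial_iP)(y).
$$
Here $(\partial_iP)(y)$ has order at least $\mu-1$ at $a$, and the factor
in front of it takes the same value at $a$ as $w_i(x)$. Replacing this
factor by $w_i(x)$ therefore changes the sum by a polynomial of order at
least $\mu$ at $a$. It follows that
$$
H=G+\sum_{i=1}^d w_i(x)\,(\partial_iP)(y)
$$
has order at least $\mu$ at $a$. But $H$ does not depend on $a$, so lemma
\ref{lm:grid} applies to it. As the $w_i$ are reduced, we obtain for
$|\alpha|=\mu-1$
$$
0=H_\alpha=G_\alpha+c_{1\alpha}w_1+\dots+c_{d\alpha}w_d .
$$
Finally, $\deg G_\alpha\leq s\mu-s(\mu-1)=s$ by (\ref{eq:deg}).
\end{proof}

\section{End of the proofs}

\subsection{Proof of theorems \ref{thm:main} and \ref{thm:charp}}

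Theorem \ref{thm:charp} contains theorem \ref{thm:main}, so we prove the
former. By lemma \ref{lm:grid} and (\ref{eq:deg}), a polynomial of degree
less than $s\mu$ with order at least $\mu$ on $\Gamma$ is zero. By
semi-continuity, this settles the case $\delta<s\mu$.

For $\delta=s\mu$, take
$$
w_i=\frac{(x_1x_2\cdots x_d)^{s-1}}{x_i},\qquad i=1,\dots,d.
$$
These are $d$ distinct reduced monomials, of degree
$$
d(s-1)-1=s+(s-1)(d-1)-2 .
$$
This degree is greater than $s$, because $(s-1)(d-1)\leq2$ holds only for
$(s,d)=(2,2),(3,2),(2,3)$, which are the three excluded cases. Hence a
linear combination of the $w_i$ has degree at most $s$ only if all its
coefficients are zero.

Let $F=P(y)\in L(w)$. By lemma \ref{lm:key}, all the $c_{i\alpha}$ vanish,
that is, $\partial_iP=0$ for all $i$. Euler's formula gives
$\mu P=\sum Y_i\,\partial_iP=0$. Since $\mu\neq 0$ in $k$, we get $L(w)=0$,
and $l(d,s\mu,\mu^r)=0$ by proposition \ref{prop:limit}. \qed

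\begin{rem}
The proof provides explicit points which work for all $\mu$ at once. Take
$k=\CC$ and $f=X^s-1$, so that $u_a=(sa_1\cdots a_d)^{-1}(1,\dots,1)$.
Since $L(w)=0$, the proof of proposition \ref{prop:limit} shows that
$K(w)=0$. So the system defining $K(w)$ has a non-zero minor of size
$\dim S$. This minor is a polynomial in $t$ with algebraic coefficients,
and it has no transcendental root. Thus, for $(s,d)$ as in theorem
\ref{thm:main} and $\tau$ transcendental, a hypersurface with multiplicity
at least $\mu$ at the $s^d$ points
$$
(a_1,\dots,a_d)+\frac{\tau}{a_1\cdots a_d}\,(1,\dots,1),
\qquad a_1^s=\dots=a_d^s=1,
$$
has degree greater than $s\mu$.
\end{rem}

\subsection{The three excluded cases}

The following result is not needed above. It is due to Nagata for $d=2$
and is proved in \cite{Ev} for $d=3$. Let
$v(d,\delta,\mu^r)=\binom{\delta+d}{d}-r\binom{\mu+d-1}{d}$ be the virtual
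dimension, that is, the number of unknowns minus the number of conditions.

\begin{prop}\label{prop:exceptions}
Assume that $k$ has characteristic zero and that $(r,d)$ is $(4,2)$,
$(9,2)$ or $(8,3)$. Then
$l(d,\delta,\mu^r)=\max(0,v(d,\delta,\mu^r))$ for all $\delta\geq0$.
\end{prop}

\begin{proof}
We always have $l\geq\max(0,v)$, and $l=0$ for $\delta<s\mu$ by theorem
\ref{thm:charp}. Conditions which are independent on $S$ remain
independent on any larger space of polynomials. So it is enough to prove
$l\leq v$ for $\delta=s\mu$. In this degree, $v$ equals $\mu+1$, $1$ and
$\mu+1$ respectively. We bound $l$ by proposition \ref{prop:limit}.

For $(r,d)=(4,2)$ and any $w$, lemma \ref{lm:key} gives
$\dim L(w)\leq\mu+1$, since $P$ is a binary form of degree $\mu$. In the
other two cases, take $w_1=(x_1\cdots x_d)^{s-1}$, which has degree $s+1$,
and $w_i=0$ for $i>1$. Lemma \ref{lm:key} gives $\partial_1P=0$, so $P$ is
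a form of degree $\mu$ in $Y_2,\dots,Y_d$. Hence $\dim L(w)\leq1$ for
$(r,d)=(9,2)$, and $\dim L(w)\leq\mu+1$ for $(r,d)=(8,3)$.
\end{proof}

\end{document}
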